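# Regimes of the lateral Casimir-Polder force for corrugations of arbitrary amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** The peak, valley and intermediate regimes of the lateral Casimir-Polder force have been classified only to first order in the corrugation amplitude. We derive the lateral energy of an anisotropic particle above a grating of any amplitude, including dispersion, retardation and temperature, with an error bound that decreases as the ratio of period to distance. The leading term involves a single effective amplitude, defined by a two-dimensional electrostatic problem. For metals we obtain it from a conformal map, and prove that the first-order regimes persist at large distances for every symmetric profile that descends monotonically from peak to valley. For dielectrics we prove that narrow grooves interchange the peak and valley regimes, so that even an isotropic atom in vacuum is drawn to the valleys. For deep grooves in a weak dielectric, this happens when the grooves are narrower than the ridges. We also show that retardation alone can reverse the regime above a metal.

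## I. Introduction

A corrugated surface exerts a lateral Casimir-Polder (CP) force on a polarizable particle [1–3]. Nogueira, Queiroz and Alves [4] found that this force can drive an anisotropic particle toward a peak, a valley or a point in between, and named these the peak, valley and intermediate regimes. They treated a perfect conductor in the van der Waals (vdW) limit, and later nondispersive dielectrics [5]. Queiroz [6] included dispersion and retardation, and concluded from examples for gold that retardation has little effect on the occurrence of the valley regime. All these results are of first order in the corrugation amplitude. Their vdW formulas always place an isotropic particle in vacuum over a peak.

Beyond first order, exact scattering formulas have been evaluated numerically for particular gratings, with isotropic [7] and anisotropic [8] atoms. Both works note that the potential becomes sinusoidal far from the grating. Büscher and Emig [9] had observed numerically a similar universality for two perfectly conducting gratings. Analytical results exist for a single hemispherical protuberance [10] and for gently curved surfaces [11]. To our knowledge, no criterion is available that gives the regime for a grating of finite amplitude.

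Here we obtain such a criterion for distances large compared with the period, which is the side of the transition on which the first-order valley regime lies. We make no expansion in the amplitude or slope of the profile. Instead, we enclose the exact reflection matrix between variational bounds. This extends the first-order classification to deep metallic gratings, and reveals an inversion of the regimes that first-order theory misses.

Section II derives the lateral energy and its vdW and CP limits. Section III computes the effective amplitude for metals and for rectangular grooves. Section IV draws the consequences for the regimes, and Sec. V concludes.

## II. Interaction energy for an anisotropic particle and a grating of arbitrary amplitude

Consider a particle in vacuum at $\mathbf r_0$, above a nonmagnetic medium whose surface is invariant along $y$ and has period $\lambda_c=2\pi/k_c$ along $x$. The plane $z=0$ touches the top of the corrugation. The medium and the vacuum occupy the regions $\Omega_-$ and $\Omega_+$ of the $xz$-plane. The permittivity $\epsilon(i\xi)>1$ is continuous and nonincreasing, with $\epsilon(0)=\infty$ for metals. The polarizability $\boldsymbol\alpha(i\xi)$ is real, symmetric, continuous, and $O(\xi^{-2})$ at high frequency. We measure lengths in units of $1/k_c$ and write

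$$u=k_cz_0,\qquad X=k_cx_0,\qquad s=\frac{\xi}{ck_c},\qquad \beta=\frac{\epsilon-1}{\epsilon+1}.$$

We only require the profile to be the image of a straight line under a bi-Lipschitz map of the plane that commutes with translation by one period. Sinusoidal and rectangular profiles of any finite depth qualify. The map defines a reflection across the profile, which extends any Bloch function $\phi$ on $\Omega_\pm$ to a Bloch function $\tilde\phi$ on the plane, with

$$\|\nabla\tilde\phi\|^2\le M\,\|\nabla\phi\|^2_{\Omega_\pm}.\tag{1}$$

The constant $M\geq1$ depends only on the shape. For a graph $z=h(x)$ with $|h'|\le L$, the reflection $z\to2h-z$ gives $M=1+(L+\sqrt{1+L^2})^2$. Norms refer to the product $\langle\mathbf A,\mathbf B\rangle=\int_0^{2\pi}\frac{dx}{2\pi}\int dz\,\mathbf A^*\cdot\mathbf B$. The letter $C$ will denote numerical constants, independent of all parameters.

In the dipole approximation, the standard Green-tensor formula for the CP energy [12] can be written as

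$$U=-\frac{k_c^3}{\epsilon_0}\int d\mu(\xi)\,\mathrm{tr}\left[\boldsymbol\alpha(i\xi)\,W(\mathbf r_0,\mathbf r_0)\right],\tag{2}$$

where $W=\Gamma_1-\Gamma_\epsilon$, $\Gamma_\epsilon=[\epsilon(\mathbf r)+s^{-2}\nabla\times\nabla\times]^{-1}$, and $\Gamma_1$ refers to empty space. At $T=0$, $\int d\mu=\frac{\hbar}{2\pi}\int_0^\infty d\xi$. At $T>0$, $\int d\mu$ is $k_BT$ times the sum over the Matsubara frequencies. The zero-frequency term has weight $1/2$ and is understood as the limit $\xi\to0$.

For a Bloch source $\mathbf P$, the form $Q=\langle\mathbf P,\Gamma_\epsilon\mathbf P\rangle$ obeys the complementary principles

$$Q=\max_{\mathbf E}\left\{2\,\mathrm{Re}\langle\mathbf P,\mathbf E\rangle-\langle\mathbf E,\epsilon\mathbf E\rangle-s^{-2}\|\nabla\times\mathbf E\|^2\right\},\tag{3}$$

$$Q\le\langle\mathbf Y,\epsilon^{-1}\mathbf Y\rangle+s^2\|\mathbf H\|^2,\qquad \mathbf Y=\mathbf P-\nabla\times\mathbf H,\tag{4}$$

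for any $\mathbf H$. To obtain Eq. (4), insert $\langle\mathbf P,\mathbf E\rangle=\langle\mathbf Y,\mathbf E\rangle+\langle\mathbf H,\nabla\times\mathbf E\rangle$ in Eq. (3) and complete the squares. At $s=0$, $\mathbf E$ is restricted to gradients, and these are the Dirichlet and Thomson principles of electrostatics [13].

### A. The reflection matrix

For a lateral wave vector $\mathbf k$, let $\kappa=\sqrt{|\mathbf k|^2+s^2}$ and

$$\mathbf v_{\rm TE}=\frac{s\,\hat{\mathbf z}\times\hat{\mathbf k}}{\sqrt{2\kappa}},\qquad \mathbf v_{\rm TM}=\frac{\kappa\hat{\mathbf k}+i|\mathbf k|\hat{\mathbf z}}{\sqrt{2\kappa}},\qquad |\mathbf v_\sigma|^2\le\kappa .\tag{5}$$

In Fourier space, $\Gamma_1=(s^2+\mathbf K\mathbf K^T)/(s^2+K^2)$. Integrating over $K_z$ shows that a source located in $z>0$ produces, in $z<0$,

$$\Gamma_1\mathbf P=\sum_{\mathbf k,\sigma}a_\sigma(\mathbf k)\,\mathbf v_\sigma^*e^{i\mathbf k\cdot\mathbf r+\kappa z},\qquad a_\sigma(\mathbf k)=\langle\mathbf v_\sigma e^{i\mathbf k\cdot\mathbf r-\kappa z},\mathbf P\rangle .$$

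The medium responds only to this field, so $\langle\mathbf P,W\mathbf P\rangle=a^\dagger Ra$ with a Hermitian reflection matrix $R$. This gives the scattering formula of Refs. [7,8] in the form $W(\mathbf r_0,\mathbf r_0)=\sum_nW_ne^{inX}$, with $W_{-n}=W_n^*$ and

$$W_n=\int\frac{d^2\mathbf k}{(2\pi)^2}\,e^{-(\kappa+\kappa')u}\sum_{\sigma,\sigma'}R_{\sigma\sigma'}(\mathbf k,\mathbf k')\,\mathbf v_\sigma(\mathbf k)\mathbf v_{\sigma'}(\mathbf k')^\dagger,\qquad \mathbf k'=\mathbf k-n\hat{\mathbf x}.\tag{6}$$

By Eq. (3), $Q$ decreases when material is added. Positivity arguments of this kind were used for Casimir forces in Refs. [14,15]. Comparing the grating with empty space and with the filled half-space $z<0$, we obtain the matrix inequalities

$$0\le R\le R_{\rm flat}\le1 .\tag{7}$$

Here $R_{\rm flat}$ is diagonal, with entries $r_{\rm TE}=(\kappa_t-\kappa)/(\kappa_t+\kappa)$ and $r_{\rm TM}=(\epsilon\kappa-\kappa_t)/(\epsilon\kappa+\kappa_t)$, where $\kappa_t=\sqrt{|\mathbf k|^2+\epsilon s^2}$.

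### B. Reduction to two-dimensional electrostatics

The first harmonic couples $\mathbf k=(t,p)$ to $\mathbf k'=(t-1,p)$. For $0<t<1$, let

$$\tau=t(1-t),\qquad t_*=\min(t,1-t)\ge\tau,\qquad m^2=p^2+s^2 .$$

Setting $p=s=0$, while keeping $\epsilon=\epsilon(i\xi)$, gives an electrostatic problem in the $xz$-plane. We define the effective amplitude $b(t,\xi)$ by

$$R_{\rm TM,TM}(\mathbf k,\mathbf k')\big|_{m=0}=\sqrt\tau\;b(t,\xi).\tag{8}$$

Equivalently, the solution of $\nabla\cdot(\epsilon\nabla\phi)=0$ generated by one incoming wave reads, for $z>0$,

$$\phi=e^{i(t-1)x+(1-t)z}-(1-t)\,b\,e^{itx-tz}+\text{(other decaying orders)}.\tag{9}$$

Equation (7) gives $|b|\le\tau^{-1/2}$. For an even profile $b$ is real, because $\phi^*(-x,z)$ solves the same problem. By monotone convergence in Eq. (3), $b$ is continuous in $\epsilon$ up to $\epsilon=\infty$, where $\phi$ vanishes in $\Omega_-$.

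We now bound the effect of $m\neq0$. Take $t_1=t$, $t_2=t-1$ and the source

$$\mathbf P=\hat{\mathbf z}\,e^{ipy}\sum_{j=1,2}w_j\sqrt{2|t_j|}\,e^{it_jx-|t_j|z}\quad(z>0),\qquad \|\mathbf P\|^2=|w_1|^2+|w_2|^2=1 .$$

Let $\nabla\phi$ be the maximizer of Eq. (3) at $m=0$, so that $Q_0=\langle\mathbf P,\nabla\phi\rangle=\langle\nabla\phi,\epsilon\nabla\phi\rangle\le1$. All wave numbers along $x$ have modulus at least $\tau$, so $\|\tilde\phi\|\le\|\nabla\tilde\phi\|/\tau$ for every Bloch function on the plane. Applying this and Eq. (1) separately to $\Omega_+$ and $\Omega_-$ gives $\langle\phi,\epsilon\phi\rangle\le MQ_0/\tau^2$. The trial field $\mathbf E=\nabla(\phi e^{ipy})$ in Eq. (3) therefore yields

$$Q\ge Q_0-Mp^2/\tau^2 .$$

For the opposite bound, the field $\mathbf P-\epsilon\nabla\phi$ at $p=0$ is divergence free, and so equals $\nabla\times(\psi\hat{\mathbf y})$ for some $\psi(x,z)$. In the vacuum region,

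$$\|\nabla\psi\|^2_{\Omega_+}=1-2Q_0+\|\nabla\phi\|^2_{\Omega_+}\le1 .$$

In $\Omega_-$ the function $\psi$ is harmonic, so it has no more energy there than its reflected extension. Thus $\|\nabla\psi\|^2\le M$. The curl of $\mathbf H=\psi e^{ipy}\hat{\mathbf y}$ involves no $y$-derivative, and Eq. (4) yields

$$Q\le Q_0+Ms^2/\tau^2 .$$

Both bounds also hold in empty space. Hence $\langle\mathbf P,W\mathbf P\rangle$ differs from its value at $m=0$ by at most $2Mm^2/\tau^2$. The source excites only TM waves, with amplitudes

$$a_j=-iw_j\frac{|\mathbf k_j|\sqrt{|t_j|/\kappa_j}}{\kappa_j+|t_j|}=-\frac{i}{2}w_j\left[1+O(m^2/\tau^2)\right].$$

Since $w_1$ and $w_2$ are arbitrary and $\|R\|\le1$, we conclude that

$$\left|R_{\rm TM,TM}(\mathbf k,\mathbf k')-\sqrt\tau\,b\right|\le CM\,m^2/\tau^2\qquad(m\le t_*).\tag{10}$$

This bound is uniform in $\epsilon$, so it also covers metals at low frequency.

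### C. The lateral energy

Write $W_1=e^{-u}\int dt\,dp\,I/(2\pi)^2$. The integrand $I$ contains the factor $e^{-u\vartheta}$, where $\vartheta=\kappa+\kappa'-1\ge0$ vanishes only on the segment $0\le t\le1$, $m=0$. The symmetry $y\to-y$ makes the $xy$ and $yz$ entries of $W_1$ and their transposes vanish, so we drop them from $I$.

Consider first the region $0<t<1$, $m\le t_*$. There,

$$\vartheta\ge\frac{m^2}{3\tau},\qquad 0\le\frac{m^2}{2\tau}-\vartheta\le\frac{m^4}{8\tau^3}.$$

Apart from the factors $\sqrt{|t_j|/2}$, the $xz$-parts of $\mathbf v_{\rm TM}(\mathbf k)$ and $\mathbf v_{\rm TM}(\mathbf k')$ are $\pm\hat{\mathbf x}+i\hat{\mathbf z}+O(m^2/\tau^2)$. Those of $\mathbf v_{\rm TE}$ are $O(m^2/\tau^2)$, and all $y$-components are $O(m/\tau)$. With Eqs. (7) and (10), this gives

$$\|I-I_0\|\le CM\,\frac{m^2}{\tau^{3/2}}\,e^{-um^2/4\tau},\qquad I_0=\tfrac12\,\tau b\,e^{-um^2/2\tau}\,\mathbf e\mathbf e^T,\quad \mathbf e=\hat{\mathbf z}-i\hat{\mathbf x}.\tag{11}$$

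The same majorant bounds $I_0$ itself when $m>t_*$. It is at most $CMu^{-1}\tau^{-1/2}e^{-um^2/8\tau}$, so its integral over $0<t<1$ and all $p$ is at most $CMu^{-3/2}e^{-us^2/2}$.

Outside this region, take $t\le1/2$, the other half being symmetric. Then $t\leq m$, so $\vartheta\ge\kappa-t\ge\kappa/4$ and $\|I\|\le C\sqrt{\kappa(1+\kappa)}\,e^{-u\kappa/4}$. For $u\ge1$, the integral of this bound is at most $Cu^{-5/2}e^{-us/10}$.

For the harmonics $n\ge2$, we have $\kappa+\kappa'\ge\max(n,|\mathbf k|,2s)$ and $e^{-(\kappa+\kappa')u}\le e^{-3u/2}e^{-(\kappa+\kappa')u/4}$. Equations (6) and (7) then give $\sum_{n\ge2}n^2\|W_n\|\le Ce^{-3u/2}e^{-us/10}$.

It remains to integrate $I_0$ over $p$. Let $U_{\rm lat}$ be $U$ minus its average over $x_0$. For every $u\ge1$, we obtain

$$U_{\rm lat}=-\frac{k_c^3\,e^{-u}}{(2\pi)^{3/2}\epsilon_0\sqrt u}\left\{\mathrm{Re}\left[\mathcal A\,e^{iX}\right]+\mathcal E(X)\right\},\tag{12}$$

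$$\mathcal A=\int d\mu(\xi)\,\Delta(i\xi)\int_0^1dt\,\tau^{3/2}\,b(t,\xi)\,e^{-us^2/2\tau},\qquad \Delta=\alpha_{zz}-\alpha_{xx}-2i\alpha_{xz},\tag{13}$$

where

$$|\mathcal E|,\ |\mathcal E'|,\ |\mathcal E''|\ \le\ \frac{CM}{u}\int d\mu(\xi)\,\|\boldsymbol\alpha(i\xi)\|\,e^{-u\min(s,s^2)/10}.\tag{14}$$

Equations (12)–(14) hold for any amplitude, permittivity, temperature and degree of retardation.

### D. Van der Waals and Casimir-Polder regimes

Let $B_\nu(\xi)=\int_0^1\tau^\nu b(t,\xi)\,dt$. Below, $\simeq$ means that the omitted terms, with their first two $X$-derivatives, are of smaller order than the displayed prefactor as $u\to\infty$.

In the vdW regime ($c\to\infty$), one has $s=0$ at all frequencies, and

$$U_{\rm lat}\simeq-\frac{k_c^3e^{-u}}{(2\pi)^{3/2}\epsilon_0\sqrt u}\,\mathrm{Re}\left[e^{iX}\int d\mu\,\Delta\,B_{3/2}\right].\tag{15}$$

For finite $c$ and $T=0$, we rescale $s$ by $u^{-1/2}$ in Eq. (13). Dominated convergence gives

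$$U_{\rm lat}\simeq-\frac{\hbar ck_c^4e^{-u}}{8\pi^2\epsilon_0u}\,\mathrm{Re}\left[e^{iX}\Delta(0)B_2(0)\right].\tag{16}$$

For finite $c$ and $T>0$, the nonzero Matsubara terms are exponentially smaller than the first one, and

$$U_{\rm lat}\simeq-\frac{k_BT\,k_c^3e^{-u}}{2(2\pi)^{3/2}\epsilon_0\sqrt u}\,\mathrm{Re}\left[e^{iX}\Delta(0)B_{3/2}(0)\right].\tag{17}$$

As a check, for a shallow sinusoid of amplitude $a$, the first-order reflection matrix of Refs. [3,6] gives $b=\beta^2k_ca$. Since $\int_0^1\tau^{3/2}dt=3\pi/128$, Eq. (15) then reproduces the large-$u$ limit of the vdW formulas of Ref. [6], including the prefactor and the $\alpha_{xz}$ term.

### E. Isotropic particle

For an isotropic particle $\Delta=0$, and the next order is needed. Equation (5) gives, for $m\le t_*$,

$$\mathrm{tr}\left[\mathbf v_{\rm TM}(\mathbf k)\mathbf v_{\rm TM}(\mathbf k')^\dagger\right]=\frac{\sqrt\tau}{2}\left[\frac{p^2-(1-2\tau)s^2}{2\tau^2}+O\!\left(\frac{m^4}{\tau^4}\right)\right].\tag{18}$$

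The traces involving a TE vector are $O(m^2/\tau^{3/2})$ and vanish at $s=0$. By Eq. (7), the elements of $R$ multiplying them are at most $\sqrt{r_{\rm TE}}$ in modulus. This tends to zero with $\xi$ whenever $\xi^2\epsilon(i\xi)\to0$, as for dielectrics and Drude metals.

Since $I_0$ is traceless, Eq. (11) supplies an integrable majorant for $u\,\mathrm{tr}\,I$ after rescaling $p$ and $s$ by $u^{-1/2}$. The other contributions bounded in Sec. II C are of smaller order. By dominated convergence, $\Delta$ is thus replaced by $\alpha$ times the Gaussian average of $[p^2-(1-2\tau)s^2]/2\tau^2$. The average of $p^2$ is $\tau/u$. That of $s^2$ is $\tau/u$ in the case of Eq. (16), and zero in the other two cases. The isotropic energy therefore follows from the replacements

$$\Delta B_{3/2}\to\frac{\alpha B_{1/2}}{2u}\ \text{ in Eqs. (15) and (17)},\qquad \Delta B_2\to\frac{\alpha B_2}{u}\ \text{ in Eq. (16)}.\tag{19}$$

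Only the second replacement requires $\xi^2\epsilon(i\xi)\to0$.

## III. Metallic and rectangular corrugations

### A. Metallic surface of any profile

Equations (16) and (17) involve only $b(t,0)$, which for any metal is that of a perfect conductor. Let $\zeta=x+iz$. The Riemann mapping theorem, applied in the variable $e^{i\zeta}$, gives a conformal map $F$ of $\Omega_+$ onto the upper half-plane with $F(\zeta+2\pi)=F(\zeta)+2\pi$. For $z>0$ it has the expansion

$$F=\zeta+F_0-i\,b_c\,e^{i\zeta}+O(e^{2i\zeta}),\tag{20}$$

which defines $b_c$. The function

$$\phi=e^{-i(t-1)F_0}\left[e^{i(t-1)F}-e^{i(t-1)F^*}\right]$$

is harmonic and vanishes on the surface. By conformal invariance, it has finite energy near the surface. Its first term equals $e^{i(t-1)\zeta}-(1-t)b_ce^{it\zeta}$ plus decaying waves with wave numbers $t+1,t+2,\dots$ Its second term contains only decaying waves with wave numbers $t-1,t-2,\dots$ Comparison with Eq. (9) gives

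$$b(t,0)=b_c\qquad\text{for all }0<t<1 .\tag{21}$$

To find the sign, suppose that the profile $h(x)$ is even and that

$$h(x)\ge h(x+\pi)\quad\text{for }|x|<\pi/2,\tag{22}$$

with strict inequality on some interval. This includes every nonflat even profile that descends monotonically from a peak at $x=0$ to a valley at $x=\pi$.

Let $V=\mathrm{Im}\,F$, which is positive in $\Omega_+$. The difference $D=V(x+\pi,z)-V(x,z)$ is bounded and harmonic in the region $|x|<\pi/2$, $z>h(x)$. It vanishes on the sides by symmetry. On the surface it is nonnegative and not identically zero. The maximum principle gives $D>0$, and Eq. (20) then yields, for $z>0$,

$$b_c=\frac{e^{z}}{\pi}\int_{-\pi/2}^{\pi/2}D(x,z)\cos x\,dx>0 .\tag{23}$$

As an example, take rectangular grooves centered at $x=\pi$, of depth $d$, occupying a fraction $f$ of the period. As $d\to\infty$, the inverse of $F$ converges, by Carathéodory's kernel theorem, to the classical Schwarz-Christoffel map $d\zeta/dF=[1-f^2\sec^2(F/2)]^{1/2}$, with $\zeta(0)=0$. Thus $\zeta=F-i\ell+2if^2e^{iF}+\dots$, where

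$$\ell=\int_0^\infty\left[1-\sqrt{1-f^2\,\mathrm{sech}^2(y/2)}\right]dy,\qquad \frac{d\ell}{df}=\ln\frac{1+f}{1-f}.$$

Inverting the series gives

$$\lim_{d\to\infty}b_c=2f^2e^{-\ell}=\frac{2f^2}{(1+f)^{1+f}(1-f)^{1-f}} .\tag{24}$$

The effective amplitude saturates with depth, whereas its first-order value $(2d/\pi)\sin\pi f$ grows without bound.

### B. Narrow grooves with any finite permittivity

We keep the rectangular profile, fix $d$ and $\epsilon<\infty$, set $s=0$, and let $f\to0$. Expansions for thin inclusions were proved by Beretta, Francini and Vogelius [16]. We give a direct derivation, because our groove reaches the surface and we need a uniform bound.

Take a source with finitely many Fourier orders. Let $\mathbf E$ and $Q_{\rm flat}$ be the maximizer and the maximum of Eq. (3) for the flat half-space, and let $G$ denote the groove. For any gradient $\mathbf E_1$ and any curl $\mathbf Y_1$ supported in $z<0$, Eqs. (3) and (4) give

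$$(\epsilon-1)\|\mathbf E+\mathbf E_1\|_G^2-\epsilon\|\mathbf E_1\|^2\ \le\ Q-Q_{\rm flat}\ \le\ \frac{\epsilon-1}{\epsilon}\|\epsilon\mathbf E+\mathbf Y_1\|_G^2+\frac1\epsilon\|\mathbf Y_1\|^2 .\tag{25}$$

Choose a function $\eta(x)$, supported inside one period, that equals $x-\pi$ in the groove and has $\eta,\eta'=O(f)$ outside it. Take $\mathbf E_1=\nabla[\eta\,g(z)e^{ipy}]$ and $\mathbf Y_1=\nabla\times[\eta\,\mathbf g(z)e^{ipy}]$, continued with the Bloch phase, where $g$ and $\mathbf g$ are smooth and compactly supported in $(-d,0)$. Up to $O(f)$, these fields equal $g\hat{\mathbf x}$ and $\hat{\mathbf x}\times\mathbf g$ in $G$ and vanish elsewhere.

Divide Eq. (25) by $f$ and let $f\to0$. Then let $g\to(\epsilon-1)E_x$ and $\hat{\mathbf x}\times\mathbf g\to-(\epsilon-1)(0,E_y,E_z)$ in $L^2(-d,0)$. The two bounds coincide, giving

$$Q-Q_{\rm flat}=f(\epsilon-1)\int_{-d}^0dz\left(\epsilon|E_x|^2+|E_y|^2+|E_z|^2\right)_{x=\pi}+o(f).\tag{26}$$

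In the flat medium, $\mathbf E$ is $2/(\epsilon+1)$ times the incident field. Taking $\mathbf E_1=\mathbf Y_1=0$ in Eq. (25) shows that the nonnegative matrix $R_{\rm flat}-R$ has diagonal elements at most $2f\epsilon(\epsilon-1)/(\epsilon+1)^2$. All its elements are therefore at most $2f$ in modulus, for all $\epsilon$ and all wave vectors. This allows the limit $f\to0$ to be taken under our integrals and sums.

For the two waves in Eq. (8), the off-diagonal element of the integrand in Eq. (26) is $2\sqrt\tau\,(1-\epsilon)\,e^{-i\pi}e^{z}/(\epsilon+1)^2$. Since $Q-Q_{\rm flat}=a^\dagger(R_{\rm flat}-R)a$, we find

$$b=-2f\beta^2\left(1-e^{-d}\right)+o(f).\tag{27}$$

First-order theory gives $+2f\beta^2d$ for the same narrow groove, which has the opposite sign. The limits of small width and small depth do not commute.

Equation (26) also gives the vdW energy of an isotropic particle at every distance. Summed over three orthogonal unit dipoles, the squared field components at separation $\mathbf r$ are $E_j^2=(1+3r_j^2/r^2)/[4\pi^2(\epsilon+1)^2r^6]$. At vertical separation $Z$,

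$$\int dx\,dy\,\frac{e^{-inx}}{r^6}=\frac{\pi n^2}{4Z^2}K_2(nZ),\qquad \int dx\,dy\,\frac{3x^2e^{-inx}}{r^8}=\frac{\pi n^2}{8Z^2}\left[5K_2(nZ)-nZK_3(nZ)\right],$$

where $K_2$ and $K_3$ are modified Bessel functions. Poisson summation over the grooves gives

$$U_{\rm lat}=\frac{fk_c^3}{16\pi\epsilon_0}\sum_{n\ge1}n^2\cos[n(X-\pi)]\int_u^{u+d}\frac{dZ}{Z^2}\left[(12J_1+7J_2)K_2(nZ)-J_2\,nZK_3(nZ)\right]+o(f),\tag{28}$$

with $J_1=\frac12\int d\mu\,\alpha\beta(1-\beta)$ and $J_2=\int d\mu\,\alpha\beta^2$. The remainder is $o(f)$ together with its first two $X$-derivatives. Equation (28) applies to dielectrics at any temperature, and to metals at $T=0$, where the single frequency $\xi=0$ has no weight.

### C. Deep grooves of any width in a weak dielectric

At $m=0$ we have $\Gamma_1=(1+S)/2$, where $S=2\hat{\mathbf K}\hat{\mathbf K}^T-1$ has norm one. The induced polarization obeys an integral equation familiar from the theory of composites [13], whose solution gives

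$$\sqrt\tau\,b=\left\langle\mathbf A_1,\left[(\epsilon-1)^{-1}+\Gamma_1\right]^{-1}\mathbf A_2\right\rangle=2\beta\left\langle\mathbf A_1,(1+\beta S)^{-1}\mathbf A_2\right\rangle .$$

The operators are restricted to $\Omega_-$, where the incident fields $\mathbf A_j=\mathbf v_{\rm TM}^*e^{it_jx+|t_j|z}$ satisfy $\|\mathbf A_j\|^2\le1/2$. These fields have opposite circular polarizations in the $xz$-plane, and $S$ exchanges the two polarizations. Only odd powers of $S$ contribute, so

$$\left|\sqrt\tau\,b+2\beta^2\langle\mathbf A_1,S\mathbf A_2\rangle\right|\le\frac{\beta^4}{1-\beta^2}\tag{29}$$

for every profile. The term linear in $\beta$, which represents pairwise summation, is absent.

For rectangular grooves with $d\to\infty$, the $\mathbf A_j$ converge in norm. The indicator function of the ridges has Fourier coefficients $\chi_j=\sin[j\pi(1-f)]/\pi j$. The term of order $\beta^2$ in $b$ thus tends to

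$$b^{(2)}=2\beta^2\sum_{j\in\mathbb Z}\chi_j\chi_{j+1}\int\frac{dK_z}{2\pi}\,\frac{t+j+iK_z}{(t+j-iK_z)(t+iK_z)(1-t-iK_z)} .$$

For $j\ge0$, closing the contour above gives $j/(j+2t)$. For $j=-1-l$ with $l\ge0$, closing it below gives $l/(l+2-2t)$. Hence

$$b^{(2)}=-\frac{2\beta^2}{\pi^2}\sum_{j\ge1}\Lambda_j\sin(j\pi f)\sin[(j+1)\pi f],\qquad \Lambda_j=\frac1{j+1}\left[\frac1{j+2t}+\frac1{j+2-2t}\right].\tag{30}$$

The weights $\Lambda_j$ are decreasing and $O(j^{-2})$, and

$$\sum_{j=1}^{N-1}\sin(j\pi f)\sin[(j+1)\pi f]=\frac{\cos\pi f}{2}\left[N-\frac{\sin2N\pi f}{\sin2\pi f}\right].$$

For $N\geq2$ and $f\ne1/2$, the last bracket is positive. Summation by parts therefore gives, for every $t$,

$$\mathrm{sgn}\,b^{(2)}=\mathrm{sgn}\left(f-\tfrac12\right).\tag{31}$$

The bound (29) is uniform in $d$. Consequently, for each $f\neq1/2$, the moments $B_{1/2}$, $B_{3/2}$ and $B_2$ have the sign (31) at all frequencies, once $d$ is large enough and $\epsilon(0)-1$ is small enough.

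## IV. Discussions

Whenever the bound (14) is smaller than $|\mathcal A|/2$, the energy has exactly one minimum per period, close to $X=-\arg\mathcal A$. This holds at large $u$ if the coefficient in the relevant formula among Eqs. (15)–(17) is nonzero. For an even profile and $\alpha_{xz}=0$, the energy is even in $X$, so this minimum lies exactly over a peak or a valley.

Consider first a uniaxial particle whose axis, projected on the $xz$-plane, is tilted by an angle $\Theta$ from $z$ toward $x$. Then $\Delta$ is a positive multiple of $(\alpha_\parallel-\alpha_\perp)e^{-2i\Theta}$, and the minimum approaches

$$k_cx_{\min}=2\Theta+\text{const}.\tag{32}$$

The profile, the materials and the temperature affect only the constant. In particular, turning the axis from $z$ to $x$ moves the equilibrium by half a period.

For a metal whose profile satisfies Eq. (22), Eqs. (16), (21) and (23) give, at $T=0$,

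$$U_{\rm lat}\simeq-\frac{\hbar ck_c^4\,b_c}{240\pi^2\epsilon_0}\,\frac{e^{-u}}{u}\left[(\alpha_{zz}-\alpha_{xx})\cos X+2\alpha_{xz}\sin X\right]_{\xi=0},\qquad b_c>0 .\tag{33}$$

At large distances, the regime is thus intermediate if $\alpha_{xz}\neq0$. Otherwise it is the valley regime for $\alpha_{xx}>\alpha_{zz}$ and the peak regime for $\alpha_{xx}<\alpha_{zz}$. This holds however deep the corrugation is and whatever the value of $\alpha_{yy}$. Equation (17) gives the same classification at $T>0$.

For dielectrics, Eqs. (27) and (31) show that the classification can be inverted. The table lists the regimes at large $u$ for $\alpha_{xz}=0$. The dielectric rows hold in all three cases (15)–(17), assuming in Eq. (15) that $\Delta(i\xi)$ has a fixed sign. The isotropic entry for metals at $T=0$ assumes $\xi^2\epsilon\to0$.

| Surface | $\alpha_{xx}>\alpha_{zz}$ | $\alpha_{xx}<\alpha_{zz}$ | Isotropic |
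|---|---|---|---|
| Metal obeying Eq. (22), any amplitude, finite $c$ | valley | peak | peak |
| Any dielectric, sufficiently narrow grooves | peak | valley | valley |
| Weak dielectric, deep grooves, $f<1/2$ | peak | valley | valley |
| Weak dielectric, deep grooves, $f>1/2$ | valley | peak | peak |

Equation (26) explains the inversion. A narrow groove removes $\epsilon$ times more polarizability across it than along it, so it is itself an anisotropic scatterer. At large distances, the lateral force probes only the difference between its $zz$ and $xx$ responses. Removing mostly $xx$ response then has the same effect as adding $zz$ response, which is what a gentle peak does.

The inversion does not require very large distances. The function $\sqrt v\,e^vK_2(v)$ is proportional to $\int_0^\infty e^{-y}y^{3/2}(1+y/2v)^{3/2}dy$, and so it decreases with $v$. This is equivalent to $vK_3(v)>(v+\frac52)K_2(v)$. All Fourier coefficients in Eq. (28) are therefore negative when

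$$k_cz_0\ge\frac92+\frac{12J_1}{J_2}.\tag{34}$$

At any such distance and for small enough $f$, the absolute minimum of the vdW energy of an isotropic particle lies over the center of the groove.

For example, take a gold sphere and a gold surface at $T=0$, with the plasma model of Ref. [6]. Then $\alpha\propto(\omega_p^2+3\xi^2)^{-1}$ and $\beta=\omega_p^2/(\omega_p^2+2\xi^2)$. Elementary integration gives $J_1/J_2=1/(2+2\sqrt6)$. The right side of Eq. (34) is about $6.24$, so $z_0\ge\lambda_c$ suffices.

Finally, consider the particle studied in Ref. [6], a prolate plasma-model spheroid along $x$, at $T=0$. It has $\Delta(i\xi)<0$ at all frequencies. Place it above a plasma-model grating with rectangular grooves, and fix $d$.

By Eq. (27), we can choose $f$ so small that $\int d\mu\,\Delta B_{3/2}>0$. The vdW theory then gives the peak regime for all $u\ge u_1$, where $u_1$ is chosen so that the bound (14) is below $|\mathcal A|/4$. Now restore retardation at $u=u_1$, with $\lambda_p=2\pi c/\omega_p$. The bound (14) can only decrease, and $\mathcal A$ tends to its vdW value as $\lambda_c/\lambda_p\to0$ at fixed shape. For a short enough period, the fully retarded interaction is therefore in the peak regime at $u_1$. For the same grating, Eq. (33) gives the valley regime at all sufficiently large $u$.

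Retardation thus produces an additional transition, beyond which the vdW theory predicts the wrong regime. The weak influence of retardation found at first order in Ref. [6] does not extend to all gratings of finite amplitude.

## V. Final remarks

Equations (12)–(14) give the lateral CP energy for a grating of any amplitude, with dispersion, retardation, temperature and a bounded error. Together with Eq. (19), they reduce the large-distance regime to the effective amplitude $b$. For metals, Eqs. (21) and (23) establish the classification of Refs. [4–6] at large distances without any expansion in the amplitude. At finite permittivity, Eqs. (27) and (31) show that the grooves can invert it. This gives a valley regime for isotropic particles in vacuum and a change of regime driven by retardation.

The results assume a dipolar particle and a local permittivity, and the force they describe decays exponentially with $z_0/\lambda_c$. We have not evaluated the constant in Eq. (14), nor how small $f$ must be for a given material. Apart from Eq. (34), we therefore do not bound the transition distances numerically. The isotropic particle above a plasma-model or perfectly conducting grating, with retardation at $T=0$, is also not covered, because TE reflection then contributes at the same order as Eq. (18). The numerical methods of Refs. [7,8] could locate the predicted transitions for specific gratings.
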